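# A short proof of Aschenbrenner's degree bound for ideal membership over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_0,\dots,f_n\in\mathbb Z[X_1,\dots,X_N]$ have degree at most $d$ and logarithmic height at most $h$. We show that if $f_0\in(f_1,\dots,f_n)$, then $f_0=\sum g_jf_j$ with $\deg g_j\le(3d)^{4^{N+1}}(h+1)$. This implies and sharpens a theorem of Aschenbrenner. The proof is self-contained, and its tools are Cramer's rule and division by a monic polynomial. It also covers linear systems over rings of integers of number fields.

## 1. Introduction

Write $X=(X_1,\dots,X_N)$. The degree of a vector or matrix of polynomials is the largest total degree of an entry, with $\deg 0=-\infty$. A *syzygy* of a matrix $A$ is a polynomial vector $z$ with $Az=0$. Throughout, $m,d\ge1$ are integers. (A solvable system of degree $0$ has a constant solution: set $X=0$.)

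### Known results

Over a field, Hermann [5] bounded the degrees needed to solve $f_0=\sum g_jf_j$ in terms of $N$ and $d$ alone; see also Seidenberg [10]. Mayr and Meyer [7] showed that doubly exponential growth in $N$ is unavoidable. Over $\mathbb Z$, Gallo and Mishra [4] obtained bounds that are primitive recursive for each fixed $N$.

Aschenbrenner [1, Theorem A] proved the first doubly exponential bound over $\mathbb Z$. It is $(2d)^{2^{O(N^2)}}(h+1)$ in the 2003 preprint and
$$(2d)^{2^{O(N\log(N+1))}}(h+1)$$
in the published version. The latter is the best previous bound I know. He extended the result to systems over the ring of integers of a number field, with an extra constant depending on the field [1, Theorem 6.5]. Noubissie [9, Theorem 2] recently gave an explicit version for certain rings of $S$-integers. It has the same type of growth in $N$ and involves the regulator and the class number.

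Aschenbrenner also bounded the degrees of generators of syzygies over $\mathbb Z[X]$, by an expression of the same form without the factor $h+1$ [1, Theorem B]. In [2] he showed non-constructively that a uniform bound exists over all Prüfer domains.

### Results

Let $F$ be a number field of degree $\kappa$, with ring of integers $\mathcal O_F$. For a matrix $A$ over $\mathcal O_F[X]$ and an embedding $\sigma\colon F\to\mathbb C$, let $H_\sigma$ be the maximum of $1$ and the numbers $|\sigma a|$, where $a$ runs over the coefficients of the entries of $A$. The height of $A$ is
$$h(A)=\frac1\kappa\sum_\sigma\log H_\sigma .$$
This is the height used in [1].

**Theorem 1.** *Let $A\in\mathcal O_F[X]^{m\times n}$ and $b\in\mathcal O_F[X]^m$ have degree at most $d$. If $Ay=b$ has a solution in $\mathcal O_F[X]^n$, then it has one of degree at most*
$$\kappa\,(3md)^{4^{N+1}}\,\bigl(h(A)+1\bigr).$$

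For $F=\mathbb Q$ and $m=1$ the bound is at most $(2d)^{2^{2N+3}}(h+1)$. So Theorem 1 contains both versions of Aschenbrenner's Theorem A.

A *valuation ring* is a domain in which, of any two elements, one divides the other. A *Prüfer domain* is a domain whose localizations at maximal ideals are valuation rings. The only examples needed for Theorem 1 are fields and $\mathcal O_F$.

**Theorem 2.** *Let $R$ be a Prüfer domain, and let $A\in R[X]^{m\times n}$ have degree at most $d$. Then the module of syzygies of $A$ is generated by elements of degree at most $(3md)^{2^N}$.*

### What is new

The main contribution is the proof. It removes the two technical parts of [1].

1. **No $p$-adic analysis.** Hermann's method needs a minor of $A$ to become monic after a change of variables. Over a valuation ring this can fail even for a polynomial with a unit coefficient, such as $1-pX_1$. For this reason [1] uses restricted $p$-adic power series, Weierstrass division and preparation, and faithful flatness. But if the residue field is infinite, a *homogeneous* polynomial with a unit coefficient does become monic, up to a unit, after a linear change of variables. Syzygies can be homogenized, so a single induction proves both Hermann's theorem and Theorem 2.

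2. **No heights of syzygies.** In [1] one bounds the heights of generators of the syzygy module and then proves an effective Bézout identity for their last coordinates. Here syzygies are used only to produce congruences, so their heights do not matter. The only number whose size is estimated is one determinant formed from the coefficients of $A$.

The shorter proof also gives better statements. The exponent $2^{O(N\log(N+1))}$ becomes $2^{O(N)}$, the number field enters only through its degree, and the bound over Prüfer domains is explicit.

Several ingredients are borrowed, and all are proved below. The elimination step is Hermann's. Three ideas come from [1]: choosing a minor of least valuation, viewing solutions as syzygies with last coordinate $1$, and combining a solution over $F$ with products of congruences. Enlarging a residue field by adjoining a variable is standard. Homogenization has been used for qualitative finiteness results over valuation rings, as in the proof of Nagata's theorem [8] given in [11]. An algorithm for syzygies over such rings, based on Hilbert series, is in [3].

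## 2. Hermann's elimination with a grading

Call a matrix $A=(a_{ij})$ *graded* if there are integers $\alpha_j,\gamma_i$ such that each $a_{ij}$ is zero or homogeneous of degree $\alpha_j-\gamma_i$. Every minor of a graded matrix is homogeneous.

For $q\ge3$ put $B_N(q)=\frac13\sum_{i=0}^{N-1}q^{2^i}$. Then $B_0(q)=0$, and
$$B_N(q)=\tfrac q3+B_{N-1}(q^2)\quad(N\ge1),\qquad\quad B_N(q)\le B_{N+1}(q)\le q^{2^N}.$$

**Lemma 3.** *Let $R$ be a Prüfer domain. Let $A$ be a matrix over $R[X]$ with $n$ columns and at most $m$ rows, and let $y\in R[X]^n$. Suppose that $\deg A\le d$ and $\deg Ay\le d$. Suppose also that $R$ is a field or that $A$ is graded. Then $y$ can be written as a finite sum*
$$y=w+\sum_i s_iz_i,\qquad Az_i=0,\qquad \deg w,\ \deg z_i\le B_N(3md), \tag{1}$$
*with $w,z_i\in R[X]^n$ and $s_i\in R[X]$.*

*Proof.* First assume that $R$ is a valuation ring with infinite residue field. Put $q=3md$ and use induction on $N$, for all $m$ and $n$ at once. If $N=0$, take $w=y$. If $A=0$, take $w=0$ and let the $z_i$ be the unit vectors $\mathbf e_i$. So let $N\ge1$, and let $A$ have rank $r\ge1$ over the fraction field of $R[X]$. Write $T=X_N$.

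*(a) Make a minor monic.* Among the finitely many coefficients of the $r\times r$ minors of $A$, there is one, $c\neq0$, that divides all the others. Let $\Delta$ be an $r\times r$ minor in which it occurs. After permuting rows and columns, $\Delta$ is the upper left minor. Put $g=\Delta/c\in R[X]$ and $D=\deg g$.

The homogeneous part $g_D$ of top degree has a unit coefficient. This is clear if $R$ is a field. If $A$ is graded, then $g_D=g$, and $g$ has a coefficient equal to $1$.

Since the residue field is infinite, there are $\lambda_i\in R$ such that $g_D(\lambda_1,\dots,\lambda_{N-1},1)$ is a unit. Apply the automorphism $X_i\mapsto X_i+\lambda_iT$ $(i<N)$ to $A$ and $y$. It preserves degrees, homogeneity and divisibility by $c$. So we may assume that $\deg_Tg=D$ and that the coefficient of $T^D$ in $g$ is a unit of $R$.

*(b) Bound the degree in $T$.* Let $a_1,\dots,a_n$ be the columns of $A$. For a column $v$ and $i\le r$, let $\Delta_i(v)$ be the determinant obtained from $\Delta$ by replacing its $i$th column with the first $r$ entries of $v$. The columns $a_1,\dots,a_r$ span the column space over the fraction field, so Cramer's rule gives $\Delta a_j=\sum_{i\le r}\Delta_i(a_j)a_i$. Hence the vectors
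$$v_j=g\,\mathbf e_j-\sum_{i\le r}\frac{\Delta_i(a_j)}{c}\,\mathbf e_i\qquad(j>r)$$
satisfy $Av_j=0$. Each $\Delta_i(a_j)$ here is an $r\times r$ minor up to sign. Therefore $v_j\in R[X]^n$ and $\deg v_j\le md\le B_N(q)$.

We are thus free to subtract multiples of the $v_j$ from $y$. By division with remainder by $g$, we may assume that $\deg_Ty_j<D\le md$ for all $j>r$. For $i\le r$, linearity of $\Delta_i$ gives
$$\Delta\,y_i=\Delta_i(Ay)-\sum_{j>r}\Delta_i(a_j)\,y_j .$$
The right side has $T$-degree at most $md+D$, and $\deg_T\Delta=D$. So all coordinates of $y$ have $T$-degree at most $md$.

*(c) Eliminate $T$.* Put $R'=R[X_1,\dots,X_{N-1}]$. For a vector $x=(x_{j\nu})$ over $R'$, indexed by $1\le j\le n$ and $0\le\nu\le md$, define
$$\varphi(x)=\Bigl(\sum_\nu x_{j\nu}T^\nu\Bigr)_{j}\in R[X]^n .$$
By (b), $y=\varphi(y')$ for some $y'$.

For every $x$, the coefficients of $1,T,\dots,T^{md+d}$ in $A\varphi(x)$ form the vector $A'x$. Here $A'$ is the matrix over $R'$ whose entry in row $(i,\mu)$ and column $(j,\nu)$ is the coefficient of $T^{\mu-\nu}$ in $a_{ij}$. We have:

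- $\deg A'\le d$ and $\deg A'y'\le d$.
- $A'$ has at most $m(md+d+1)\le 3m^2d=:m'$ rows, and $3m'd=q^2$.
- If $A$ is graded, then so is $A'$, with weights $\alpha_j+\nu$ and $\gamma_i+\mu$.

By induction, $y'$ has a representation (1) with respect to $A'$, with degree bound $B_{N-1}(q^2)$. The map $\varphi$ is $R'$-linear, takes syzygies of $A'$ to syzygies of $A$, and raises degrees by at most $md=q/3$. Applying it gives (1) for $y$. This completes the induction.

*(d) General $R$.* The vectors that can be written as in (1) form an $R$-submodule $L$ of $R[X]^n$. It suffices to show that the ideal $\{a\in R: ay\in L\}$ lies in no maximal ideal $\mathfrak p$ of $R$.

Let $t$ be a new variable, and let $V$ be the localization of $R[t]$ at the prime ideal $\mathfrak p[t]$. Its residue field $(R/\mathfrak p)(t)$ is infinite. A nonzero element of $R[t]$ has a coefficient that divides the others in $R_{\mathfrak p}$, and it equals this coefficient times a unit of $V$. Hence $V$ is a valuation ring. If $R$ is a field, so is $V$.

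Thus (1) holds over $V$. Clearing denominators gives
$$fy=w+\sum_i s_iz_i,\qquad f\in R[t]\setminus\mathfrak p[t],$$
where $w,s_i,z_i$ are defined over $R[t][X]$, $Az_i=0$, and the same bounds hold for the degrees in $X$. Since $A$ does not involve $t$, the coefficient of each power of $t$ in $z_i$ is a syzygy of $A$. Comparing coefficients of powers of $t$ shows that $ay\in L$ for every coefficient $a$ of $f$. One of these coefficients lies outside $\mathfrak p$. ∎

**Corollary 4 (Hermann's theorem).** *Let $K$ be a field, and let $A\in K[X]^{m\times n}$ and $b\in K[X]^m$ have degree at most $d$. If $Ay=b$ is solvable over $K[X]$, then it has a solution of degree at most $(3md)^{2^N}$.*

*Proof.* Apply Lemma 3 to a solution $y$. Then $Aw=b$. ∎

**Proof of Theorem 2.** Let $y\ne0$ be a syzygy of $A$. With a new variable $X_0$, put
$$\tilde A=X_0^{d}A(X/X_0),\qquad \tilde y=X_0^{\deg y}\,y(X/X_0).$$
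Then $\tilde A$ is graded and $\tilde A\tilde y=0$. Lemma 3, in $N+1$ variables, gives $\tilde y=w+\sum s_iz_i$ with $\tilde Az_i=0$. It follows that $\tilde Aw=0$ as well. The degrees of $w$ and the $z_i$ are at most $B_{N+1}(3md)\le(3md)^{2^N}$. Now set $X_0=1$. ∎

## 3. Proof of Theorem 1

We may assume $N\ge1$. Put $R=\mathcal O_F$, $h=h(A)$, and
$$\beta=(3md)^{2^N}\ge9,\qquad C=\beta+(3\beta)^{2^N},\qquad M=\beta^{2N}.$$

**Step 1.** *For every maximal ideal $\mathfrak p$ of $R$ there are $y\in R[X]^n$ and $u\in R[X]$, both of degree at most $C$, such that*
$$Ay=ub,\qquad u\equiv1\pmod{\mathfrak p[X]}.$$

A solution of the given system yields a syzygy of the matrix $(A\mid -b)$ with last coordinate $1$. By Theorem 2, this syzygy is an $R[X]$-linear combination of finitely many syzygies $z_i$ of degree at most $\beta$. Let $\ell_i$ be the last coordinate of $z_i$.

The equation $\sum s_i\ell_i=1$ is then solvable over $R[X]$, and hence over $(R/\mathfrak p)[X]$. By Corollary 4 it has a solution modulo $\mathfrak p$ of degree at most $(3\beta)^{2^N}$. Lift this solution to polynomials $s_i\in R[X]$ of the same degrees, and put $(y,u)=\sum s_iz_i$.

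**Step 2.** *There are $\delta\in R\setminus\{0\}$ and $y^{(0)}\in R[X]^n$ with $Ay^{(0)}=\delta b$ and $\deg y^{(0)}\le\beta$, such that $\delta R=\mathfrak p_1\cdots\mathfrak p_k$ is a product of $k\le\kappa M^2(h+1)$ maximal ideals, with repetitions allowed.*

By Corollary 4, the system $Ay=b$ has a solution over $F[X]$ of degree at most $\beta$. Regard the coefficients of such a solution as unknowns. They satisfy a linear system over $R$ with at most
$$m(\beta+d+1)^N\le(2m\beta)^N\le M$$
equations. The entries of its matrix are zeros and coefficients of $A$.

Let $\rho\le M$ be the rank of this matrix, and let $\delta$ be a nonzero $\rho\times\rho$ minor, with $\delta=1$ if $\rho=0$. The linear system is solvable over $F$, so by Cramer's rule it has a solution with entries in $\delta^{-1}R$. This gives $y^{(0)}$.

Expanding the determinant gives $|\sigma\delta|\le(MH_\sigma)^M$ for each embedding $\sigma$. Every maximal ideal has norm at least $2$, so
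$$k\log2\le\log\prod_\sigma|\sigma\delta|\le\kappa M(\log M+h). \tag{2}$$
Since $M\geq2$, this implies $k\le\kappa M^2(h+1)$.

**Step 3.** For $i=1,\dots,k$, let $(y^{(i)},u_i)$ be the pair given by Step 1 for $\mathfrak p_i$. Put
$$P_0=1,\qquad P_i=(1-u_1)\cdots(1-u_i).$$
The coefficients of $P_k$ lie in $\mathfrak p_1\cdots\mathfrak p_k=\delta R$. Hence
$$y=\sum_{i=1}^kP_{i-1}\,y^{(i)}+\frac{P_k}{\delta}\,y^{(0)}$$
belongs to $R[X]^n$. Since $P_{i-1}u_i=P_{i-1}-P_i$, we get
$$Ay=\sum_{i=1}^k(P_{i-1}-P_i)\,b+P_k\,b=b .$$
Moreover $\deg y\le(k+1)C$.

It remains to simplify this bound. From $\beta\ge9$ and $4N\le2^{N+1}$ we have
$$C\le2(3\beta)^{2^N}\le\tfrac12\beta^{2^{N+1}},\qquad k+1\le2\kappa\beta^{4N}(h+1)\le2\kappa\beta^{2^{N+1}}(h+1).$$
Therefore
$$\deg y\le\kappa\,\beta^{2^{N+2}}(h+1)=\kappa\,(3md)^{4^{N+1}}(h+1).\qquad∎$$

## 4. Remarks

Nothing in this section is needed for the proofs above.

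**The height.** Linear dependence on $h$ is necessary, by essentially the example in [1, §6]. We have $1\in(1-2X_1,\,2^k)$. In any representation of $1$, the multiplier of $1-2X_1$ is congruent modulo $2^k$ to $\sum_{i<k}(2X_1)^i$, so it has degree at least $k-1$. This is consistent with Lemma 3, because homogenizing a solution of $Ay=b$ multiplies the right side by an uncontrolled power of $X_0$.

**A smaller exponent.** Kollár's effective Nullstellensatz [6] implies the following. If polynomials $\ell_i$ of degree at most $\beta$ in $N$ variables over a field generate the unit ideal, then $1=\sum s_i\ell_i$ with $\deg s_i\le(3\beta)^N$. Using this in Step 1 allows $C=2(3\beta)^N$. The bound in Theorem 1 can then be replaced by $\kappa\,(3md)^{7N2^N}(h+1)$.

**$S$-integers.** Theorem 1 holds with the same bound over every ring $\mathcal O_S$ of $S$-integers of $F$; compare [9]. Here $h(A)=\frac1\kappa\sum_v\log\max(1,\max_a\|a\|_v)$ is the Weil height, where $\|\cdot\|_v$ are the usual normalized absolute values satisfying the product formula. Since $\mathcal O_S$ is a Dedekind domain, only (2) needs a change. It becomes
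$$k\log2\le\sum_v\log^+\|\delta^{-1}\|_v=\sum_v\log^+\|\delta\|_v\le\kappa M(\log M+h).$$

**Zero divisors.** Lemma 3 and Theorem 2 hold for every commutative ring whose localizations at maximal ideals are valuation domains. This includes the almost hereditary rings of [1, Theorem 4.1]. The only difference is that in part (d) the map $R[t]\to V$ need not be injective. When clearing denominators, one multiplies by further elements of $R[t]\setminus\mathfrak p[t]$ so that the finitely many identities hold over $R[t]$.
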